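\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\widehat H_\hbar}
\newcommand{\acal}{\mathcal A}
\newcommand{\jcal}{\mathcal J}
\newcommand{\scal}{\mathcal S}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\title[Maximally degenerate Schr\"odinger operators]{Rigidity of maximally degenerate semi-classical Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a real elliptic symbol of any positive order on $\R^d$, $d\ge2$. We prove that if $-\frac{\hbar^2}{2}\Delta+V$ has the eigenvalue multiplicities of the isotropic harmonic oscillator for all small $\hbar$, then it is an isotropic harmonic oscillator. This answers a question of Hanin and Zelditch in the symbol class, without assuming analyticity, symmetry, or closeness to a quadratic form. If the multiplicities merely have the same order of growth as those of the oscillator, then $V$ is a polynomial. For symbols of quadratic growth, this happens exactly for oscillators with commensurate frequencies. The proof continues the Bohr--Sommerfeld rule to large values of $\hbar$ and compares it with the Feynman--Kac formula.
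\end{abstract}

\maketitle

\section{Introduction}

This article concerns the eigenvalue multiplicities of the Schr\"odinger operator
\begin{equation}\label{H}
\Hh=-\frac{\hbar^2}{2}\Delta+V\quad\text{on } L^2(\R^d),\qquad d\ge2 .
\end{equation}
When $V=\frac12|x|^2$, the eigenvalues are $\hbar(N+d/2)$, with multiplicities $\binom{N+d-1}{d-1}$. Hanin and Zelditch \cite{HZ19} showed that the Wigner distributions of these large eigenspaces have exact Laguerre formulae and Airy interfaces at the energy surface. They asked whether any other potential is equally degenerate, and suggested that no other analytic potential of quadratic growth is. We prove this uniqueness for elliptic symbols of every order.

\begin{defn}
For $m>0$, $\scal^m$ is the class of real $V\in C^\infty(\R^d)$ for which there are constants $c,C,C_\alpha>0$ with
\begin{equation}\label{class}
|\partial^\alpha V(x)|\le C_\alpha\langle x\rangle^{m-|\alpha|}\ \text{ for all }\alpha,\qquad V(x)\ge c|x|^m-C .
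\end{equation}
\end{defn}

No expansion at infinity is required, and $V$ is an arbitrary smooth function on compact sets. Let $N_\hbar(\lambda)$ be the number of eigenvalues $\le\lambda$, counted with multiplicity.

\begin{defn}
The operator $\Hh$ is \emph{maximally degenerate} if, for all sufficiently small $\hbar$, its distinct eigenvalues in increasing order have multiplicities $\binom{N+d-1}{d-1}$, $N=0,1,2,\dots$. It has \emph{multiplicities of maximal order} if there is $c_0>0$ such that, for all sufficiently small $\hbar$ and every eigenvalue $\lambda$,
\begin{equation}\label{M}
\dim\ker(\Hh-\lambda)\ge c_0\,N_\hbar(\lambda)^{1-1/d}.
\end{equation}
\end{defn}

The first condition implies the second. Neither prescribes the positions of the eigenvalues. Our main results are:
\begin{enumerate}
\item Theorem \ref{MAIN}, the uniqueness of the maximally degenerate operator;
\item Theorem \ref{POLY}, which shows that \eqref{M} forces $V$ to be a polynomial;
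\item Theorem \ref{BS}, a quantization condition that remains valid for large $\hbar$.
\end{enumerate}

\subsection{Statement of results}

\begin{theo}\label{MAIN}
Let $d\ge2$, $m>0$ and $V\in\scal^m$. Then $\Hh$ is maximally degenerate if and only if
\[
V(x)=V_0+\tfrac12\omega^2|x-x_0|^2
\]
for some $V_0\in\R$, $\omega>0$ and $x_0\in\R^d$.
\end{theo}

Thus, up to translation and a change of units, the formulae of \cite{HZ19} describe the eigenspaces of every maximally degenerate operator in this class. Most of the proof uses only \eqref{M}.

\begin{theo}\label{POLY}
Let $d\ge2$, $m>0$ and $V\in\scal^m$. If $\Hh$ has multiplicities of maximal order, then $V$ is a polynomial. If $m<4$, then $\Hh$ has multiplicities of maximal order if and only if it is a harmonic oscillator with commensurate frequencies.
\end{theo}

\subsection{Periodicity and the quantization condition}

From now on we normalize $\min V=0$. We write $H(x,\xi)=\frac12|\xi|^2+V(x)$, $\Phi^t$ for its Hamiltonian flow, and $\Sigma_E=\{H=E\}$. Put
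\[
\gamma=\frac12+\frac1m,\qquad \acal(E)=\big(d!\,\Vol\{H\le E\}\big)^{1/d}.
\]

\begin{prop}\label{PER}
Assume \eqref{M}. Then every $E>0$ is a regular value of $H$, and $\Sigma_E$ is connected. There are a constant $K$ and a smooth function $\tau$ on $(0,\infty)$ such that
\[
\Phi^{\tau(E)}=\mathrm{id}\ \text{ on }\Sigma_E,\qquad 0<\tau(E)\le K\acal'(E).
\]
In the maximally degenerate case one can take $K=1$.
\end{prop}

The eigenvalues, repeated according to multiplicity, can be labelled as real analytic functions $\lambda_j(\hbar)$ on $0<\hbar<\infty$ (Section \ref{BRANCH}). Although \eqref{M} is assumed only for small $\hbar$, it controls almost all of these branches for every $\hbar$.

\begin{theo}\label{BS}
Assume \eqref{M}. There are real functions $A_0,A_1,\ldots\in C^\infty(0,\infty)$, with $A_0>0$ and $A_1$ constant, such that
\begin{equation}\label{symb}
|\partial_E^kA_i(E)|\le C_{ik}E^{(1-i)\gamma-k},\qquad A_0'(E)\ge cE^{\gamma-1}\qquad(E\ge1),
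\end{equation}
and such that the following holds. There are a set $\jcal$ containing all but finitely many indices $j$, and positive integers $n_j$, such that for every $J\ge1$,
\begin{equation}\label{bs}
\Big|\sum_{i=0}^J\hbar^{i-1}A_i(\lambda_j(\hbar))-n_j\Big|\le C_J\big(\hbar\,\lambda_j(\hbar)^{-\gamma}\big)^J
\end{equation}
for all $j\in\jcal$ and all $\hbar>0$ with $\lambda_j(\hbar)\ge1$.
\end{theo}

\subsection{Scope of the hypotheses}

In dimension one every eigenvalue is simple, so $d\ge2$ is necessary. A global hypothesis on $V$ is also needed. The potential $\sum_j(\frac12x_j^2+x_j^{-2})$ on the positive orthant \cite{FMSUW} is analytic near its minimum and has the oscillator multiplicities for every $\hbar$.

By the Cauchy estimates, $\scal^2$ contains the real potentials $V\ge c|x|^2-C$ that are holomorphic and $O(\langle z\rangle^2)$ on $\{|\operatorname{Im}z|<\epsilon\langle\operatorname{Re}z\rangle\}$. Our proof does not cover the larger class used in \cite{Ch80,HZ22}, where derivatives of order at least two are only bounded. In that class one value of $\hbar$ would not suffice: one can add the one-dimensional isospectral potentials of \cite{MT} in separate variables. We also leave open whether a polynomial of degree at least four can satisfy \eqref{M}.

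\subsection{Outline of proofs}

Everything starts from an upper bound for the mass that the Wigner distribution of one eigenspace can give to a region of phase space (Lemma \ref{MASS}). Together with \eqref{M}, it forces the flow to be periodic and all band invariants to be constant on energy surfaces.

The same bound shows that an eigenspace of maximal order cannot live on the orbits that pass near the origin. Its eigenvalue $E$ can therefore be computed along an orbit that stays at distance of order $E^{1/m}$, where $V$ varies slowly. The small parameter of that computation is $\hbar E^{-\gamma}$, and not $\hbar$. This gives Theorem \ref{BS}.

We then take $\hbar$ of order $\sqrt E$, so that the wavelength is of order one. Theorem \ref{BS} implies that smooth spectral sums, multiplied by $\hbar^d$, are polynomials in $\hbar$ up to a very small error. But waves of this length are scattered by $V$ near the origin. The Feynman--Kac formula shows that this adds a term, quadratic in $V$, which is incompatible with such an expansion unless $V$ is a polynomial. Finally, in the maximally degenerate case, degrees four and higher are excluded by examining one straight-line orbit.

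\subsection{Prior and related results}

Maximally degenerate Laplacians on compact manifolds were studied by Zelditch \cite{Z96}, who proved that they have periodic geodesic flow and vanishing band invariants. Proposition \ref{PER} and Section \ref{FIXED} are Schr\"odinger analogues of those statements. The underlying theory of periodic flows and clusters is due to Duistermaat--Guillemin \cite{DG}, Weinstein \cite{We}, Chazarain \cite{Ch80} and Helffer--Robert \cite{HR84}. Band invariants for perturbations of the oscillator are computed in \cite{GUW}.

The closest uniqueness theorem is that of Datchev--Hezari--Ventura \cite{DHV}. They show that the isotropic oscillator is determined, among smooth potentials, by the \emph{values} of its eigenvalues modulo $o(\hbar^2)$. Their proof uses the values of two trace invariants, which the multiplicities do not supply.

The principle that the quadratic term of a heat trace detects Sobolev norms of the potential is classical; see \cite{SZ} and its references. The hypergeometric reduction in the Appendix is the one used by Yoshida \cite{Y}.

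\section{Background}

\subsection{Semi-classical scaling}

For $E\ge1$ put $V^E(x)=E^{-1}V(E^{1/m}x)$. Then $\Hh$ is unitarily equivalent to $EP^E_h$, where
\begin{equation}\label{scale}
P_h^E=-\frac{h^2}2\Delta+V^E,\qquad h=\hbar E^{-\gamma}.
\end{equation}
The family $V^E$ is bounded in $C^\infty(\R^d\setminus0)$, but in general not near the origin. It satisfies
\begin{equation}\label{VE}
c|x|^m-\frac CE\le V^E\le C\Big(|x|^m+\frac1E\Big),\qquad |x\cdot\nabla V^E|\le C\Big(V^E+\frac1E\Big).
\end{equation}
In particular $P_h^E$ has $O(1+h^{-d})$ eigenvalues in any fixed bounded interval, uniformly in $E$.

The function $\Vol\{H\le E\}$ is locally Lipschitz. At regular values its derivative is $c_d\int_{V<E}(E-V)^{d/2-1}dx$. Hence $\acal'$ is locally bounded on $(0,\infty)$, and
\begin{equation}\label{Aprime}
\acal'(E)\le CE^{\gamma-1}\qquad(E\ge1).
\end{equation}

\subsection{Weyl calculus and the propagator}

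We use the following standard facts \cite{HR83,HR84,DS,CRR,Zw}. Let $P=-\frac{h^2}2\Delta+U$ with $U\in\scal^m$. Let $p$ be its symbol and $\mu_\lambda$ the Liouville measure on $\{p=\lambda\}$. Let $B=\Op(b)$ be the Weyl quantization of $b\in C_c^\infty(T^*\R^d)$, and let $Q=\sum_{i\le J}h^if_i(P)$ with real $f_i\in C_c^\infty(\R)$.

\smallskip\noindent{\bf (S1)} For $f\in C_c^\infty$, $f(P)$ is a pseudo-differential operator with principal symbol $f(p)$. There are distributions $D_k$ with $\Tr f(P)\sim\sum_{k\ge0}h^{k-d}D_k(f)$. For $f$ supported in a fixed compact set, the remainders are controlled by finitely many derivatives of $f$.

\smallskip\noindent{\bf (S2)} If $b'\in C_c^\infty$ equals $1$ near the image of $\supp b$ under the flow of $f_0(p)$ for $0\le t\le T$, then $e^{-itQ/h}B=\Op(b')e^{-itQ/h}B+O(h^\infty)$ for these $t$. The same holds for $P$ and the flow of $p$.

\smallskip\noindent{\bf (S3)} Suppose that no point of $\supp b$ is fixed by the flow of $p$ at any time in $(0,L]$. If $\rho\in C_c^\infty(0,L)$ and $\hat\rho(s)=\int\rho(t)e^{-its}dt$, then, locally uniformly in $\lambda$,
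\[
\Big\|\hat\rho\Big(\frac{P-\lambda}h\Big)B\Big\|_{HS}^2=(2\pi h)^{1-d}\Big(\|\rho\|_{L^2}^2\int|b|^2d\mu_\lambda+O(h)\Big).
\]

\noindent{\bf (S4)} Suppose that on an open set $\Omega$ the flow of $f_0(p)$ is $2\pi$-periodic, with action $\oint\xi\cdot dx=2\pi f_0(p)$. Then $e^{-2\pi iQ/h}$ is pseudo-differential on $\Omega$. That is, there is a symbol $u\sim\sum h^ku_k$ on $\Omega$ such that
\[
e^{-2\pi iQ/h}B=\Op(u)B+O(h^\infty)\quad\text{whenever }\supp b\subset\Omega,
\]
with $u$ cut off outside a neighborhood of $\supp b$. The coefficient $u_0$ is $e^{-2\pi if_1(p)}$ times a locally constant Maslov factor. Near a point, the $u_k$ depend only on $U$ and the $f_i$ near the orbit through that point.

\smallskip
The estimates in (S1), (S2) and (S4), including the bounds on derivatives of the $u_k$, are uniform when the constants in \eqref{class} are fixed and the $f_i$ are bounded in $C_c^\infty$. Statement (S3) is uniform along such a family of potentials if it converges in $C^\infty_{\rm loc}$ to one satisfying the hypothesis.

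\subsection{Counting distinct eigenvalues}

Let $N_1<N_2<\cdots$ be the values of $N_\hbar$ at the distinct eigenvalues. By concavity, \eqref{M} gives $N_i^{1/d}-N_{i-1}^{1/d}\ge c_0/d$. Weyl's law says that $(d!\,N_\hbar(E))^{1/d}\sim\acal(E)/2\pi\hbar$. So there is $K$ such that, for $0<a<b$,
\begin{equation}\label{count}
\limsup_{\hbar\to0}\,2\pi\hbar\;\#\big(\operatorname{Spec}\Hh\cap[a,b]\big)\le K\big(\acal(b)-\acal(a)\big),
\end{equation}
where each eigenvalue is counted once. In the maximally degenerate case $N_i\sim i^d/d!$, and \eqref{count} holds with $K=1$.

\subsection{Eigenvalue branches}\label{BRANCH}

The form of $\Hh$ is affine in $\hbar^2$ and has a fixed domain. By \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Ka}, there is an orthonormal basis of eigenfunctions $\psi_j(\hbar)$, with eigenvalues $\lambda_j(\hbar)$, all real analytic for $\hbar>0$. Let $M_j$ be the number of indices $i$ with $\lambda_i\equiv\lambda_j$. The multiplicity of $\lambda_j(\hbar)$ is at least $M_j$, with equality for all but countably many $\hbar$.

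The Hellmann--Feynman and virial identities give
\begin{equation}\label{virial}
\hbar\lambda_j'=\|\hbar\nabla\psi_j\|^2=2\big(\lambda_j-\langle V\psi_j,\psi_j\rangle\big)=\langle(x\cdot\nabla V)\psi_j,\psi_j\rangle .
\end{equation}
So each $\lambda_j$ is strictly increasing. Since $x\cdot\nabla V\le C(V+1)$, we also get $\hbar\lambda_j'\le(2-2\delta)\lambda_j+C$ for some $\delta\in(0,1)$. Hence
\begin{equation}\label{growth}
\lambda_j(\hbar)\le C_j\hbar^{2-2\delta}\qquad(\hbar\ge1).
\end{equation}
By \eqref{class} and scaling, the lowest eigenvalue tends to infinity as $\hbar\to\infty$.

\section{Wigner distributions of eigenspaces: Proof of Proposition \ref{PER}}

Let $\Pi_\lambda$ be the projection onto $\ker(\Hh-\lambda)$. Its Wigner distribution $W_\lambda$ is characterized by $\Tr(\Op(a)\Pi_\lambda)=\int aW_\lambda\,dx\,d\xi$. Thus $\|\Pi_\lambda B\|^2_{HS}$ is the integral of $W_\lambda$ against the Weyl symbol of $BB^*$.

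\begin{lemma}\label{MASS}
If no point of $\supp b$ has a period in $(0,L]$, then, locally uniformly in $\lambda$,
\[
\|\Pi_\lambda B\|_{HS}^2\le(2\pi\hbar)^{1-d}\Big(\frac1L\int|b|^2d\mu_\lambda+o(1)\Big).
\]
\end{lemma}

\begin{proof}
If $\int\rho=1$, then $\Pi_\lambda=\Pi_\lambda\hat\rho((\Hh-\lambda)/\hbar)$. Apply (S3), and note that the infimum of $\|\rho\|^2_{L^2}$ over such $\rho\in C_c^\infty(0,L)$ is $1/L$.
\end{proof}

\begin{lemma}\label{MANY}
Let $I$ be a compact interval of regular values of $H$. Let $\Omega$ be an open set which meets $\Sigma_E$ for every $E\in I$ and has no point with a period in $(0,L]$. Let $S_\hbar$ be a set of eigenvalues in $I$ such that
\[
\Big\|\sum_{\lambda\in I\setminus S_\hbar}\Pi_\lambda\Op(b)\Big\|\to0\quad\text{for all }b\in C_c^\infty(\Omega).
\]
Then $\liminf 2\pi\hbar\,\#S_\hbar\ge L|I|$.
\end{lemma}

\begin{proof}
Choose $b\in C_c^\infty(\Omega)$ with $\int|b|^2d\mu_E=1$ for all $E\in I$. This can be arranged by multiplying by a function of $H$. By (S1),
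\[
\sum_{\lambda\in I}\|\Pi_\lambda B\|_{HS}^2=(2\pi\hbar)^{-d}(|I|+o(1)).
\]
The terms with $\lambda\notin S_\hbar$ contribute $o(\hbar^{-d})$, because the corresponding projection has rank $O(\hbar^{-d})$. Bound each remaining term by Lemma \ref{MASS}.
\end{proof}

We will twice use the following observation.

\begin{lemma}\label{LIN}
If every point near a stationary point $(x_0,0)$ has a period in $[T/2,T]$, then $V''(x_0)$ is positive definite.
\end{lemma}

\begin{proof}
Rescaling about the stationary point shows that every solution of $\ddot y=-V''(x_0)y$ is periodic. This excludes eigenvalues $\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PER}]
Let $E>0$ be regular, and suppose that $z\in\Sigma_E$ has no period in $(0,L]$. The same is true in a neighborhood $\Omega$ of $z$. Apply Lemma \ref{MANY} to all the eigenvalues in a small interval $I\ni E$, and compare with \eqref{count}. Shrinking $I$ gives $L\le K\acal'(E)$. So every point of $\Sigma_E$ has a period $\le K\acal'(E)$.

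A point with a period $\le T$ has one in $[T/2,T]$, and the latter condition is closed. By Sard's theorem, the local boundedness of $\acal'$ and Lemma \ref{LIN}, every critical point of $V$ with $V>0$ is a non-degenerate local minimum. By Morse theory, components of $\{V\le E\}$ therefore never merge as $E>0$ increases. Since $\R^d$ is connected, $\{V\le E\}$ is connected and there is no such critical point. As $d\ge2$, $\Sigma_E$ is connected too.

Fix $z_0$ with $H(z_0)>0$, and let $\kappa$ be the Poincar\'e map on a hypersurface through $z_0$ transverse to the flow. The periods are locally bounded, so $\kappa^q=\mathrm{id}$ near $z_0$ for some $q$, which we take minimal. A germ of finite order is smoothly linearizable. Hence the points of $\kappa$-period exactly $q$ form an open dense set near $z_0$.

The $q$th return time is thus a smooth period function near $z_0$, and it equals the minimal period on an open dense set. These local functions agree on overlaps. They define a smooth function $\tau\le K\acal'(H)$ on $\{H>0\}$ with $\Phi^{\tau(z)}(z)=z$. Differentiating this identity and using that $\Phi^t$ is symplectic gives $d\tau\wedge dH=0$. Since $\Sigma_E$ is connected, $\tau$ is a function of $H$.
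\end{proof}

\section{The quantization condition: Proof of Theorem \ref{BS}}

We assume \eqref{M} throughout this section.

\subsection{Bounded energies}\label{FIXED}

Let $2\pi A_0(E)=\int_0^{\tau(E)}\xi\cdot\dot x\,dt>0$ be the action of an orbit on $\Sigma_E$. By the usual variation of the action, it depends only on $E$, and $2\pi A_0'=\tau$. So the flow of $A_0(H)$ is $2\pi$-periodic. We write $A^{(J)}=\sum_{i\le J}\hbar^iA_i$. Functions of the energy are always understood to be cut off outside the compact interval under consideration.

\begin{prop}\label{NF}
There are a real constant $A_1$ and real $A_2,A_3,\ldots\in C^\infty(0,\infty)$ such that, for each $J\ge1$, the symbol of $\exp(-2\pi iA^{(J)}(\Hh)/\hbar)$ on $\{H>0\}$ is
\[
1+2\pi i\,\hbar^JA_{J+1}(H)+O(\hbar^{J+1}).
\]
In particular, $\dist(A^{(J)}(\lambda)/\hbar,\Z)=O(\hbar^J)$ for all eigenvalues $\lambda$ in a compact subset of $(0,\infty)$.
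\end{prop}

\begin{proof}
Choose $A_1$ to cancel the Maslov factor in (S4). Suppose that $A_0,\dots,A_J$ have been found and that the symbol is $1+2\pi i\hbar^Ja+O(\hbar^{J+1})$. By unitarity $a$ is real. It suffices to show that $a$ is constant on each $\Sigma_E$. Indeed, if $a=A_{J+1}(H)$, then adding $\hbar^{J+1}A_{J+1}$ to $A^{(J)}$ cancels this term.

Define the function $r$ by $e^{-2\pi iA^{(J)}(\lambda)/\hbar}=1+2\pi i\hbar^Jr(\lambda)$. Near $\Sigma_E$, the operator $r(\Hh)$ is pseudo-differential with principal symbol $a$. Choose $L>0$ so that no point in a fixed neighborhood of $\Sigma_E$ has a period in $(0,L]$.

Suppose that $a$ is not constant on the connected set $\Sigma_E$. Then, for any $n$, it takes values $s_1,\dots,s_n$ there whose mutual distances exceed $4\epsilon$ for some $\epsilon>0$. Let $\Omega_i$ be the part of the neighborhood where $|a-s_i|<\epsilon$. Take $I\ni E$ so small that each $\Omega_i$ meets every energy surface over $I$. For $b\in C_c^\infty(\Omega_i)$ and every $k$,
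\[
\|1_I(\Hh)(r(\Hh)-s_i)^kB\|\le\epsilon^k\sup|b|+o(1).
\]
So the projection onto the eigenvalues in $I$ with $|r(\lambda)-s_i|>2\epsilon$, applied to $B$, has norm at most $2^{-k}\sup|b|+o(1)$. As $k$ is arbitrary, this norm tends to zero.

Lemma \ref{MANY} therefore applies to each of the $n$ disjoint sets
\[
\{\lambda\in I\cap\operatorname{Spec}\Hh:\ |r(\lambda)-s_i|\le2\epsilon\}.
\]
With \eqref{count} this gives $nL\le K\sup_I\acal'$, which is false for large $n$.
\end{proof}

\subsection{Orbits that avoid the origin}

Put $A_i^E(s)=E^{(i-1)\gamma}A_i(Es)$. With $h=\hbar E^{-\gamma}$ we have
\begin{equation}\label{G}
\frac{A^{(J)}(Es)}{\hbar}=\frac{G_h^E(s)}h,\qquad G_h^E:=\sum_{i\le J}h^iA_i^E .
\end{equation}
For fixed $E$, the $A_i^E$ are the functions that Proposition \ref{NF} attaches to $P_h^E$. The next proposition shows that the construction is uniform in $E$, although $V^E$ is not uniformly smooth.

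\begin{prop}\label{UNIF}
{\rm(a)} The estimates \eqref{symb} hold.

{\rm(b)} Given $c_1>0$ and $J\ge1$, there is $C$ with the following property. Let $\hbar>0$ be arbitrary, and let $E\ge1$ be an eigenvalue of $\Hh$ of multiplicity at least $c_1h^{1-d}$, where $h=\hbar E^{-\gamma}$. Then
\[
\dist\big(A^{(J)}(E)/\hbar,\Z\big)\le Ch^J .
\]
\end{prop}

\begin{proof}
For bounded $E$ both parts follow from Section \ref{FIXED}, and (b) is trivial for $h$ bounded below. It is enough to take a sequence $E_l\to\infty$, with $h=h_l\to0$ in (b), and to prove each bound along a subsequence.

Write $V_l=V^{E_l}$, and let $P_l$ and $p_l$ be the corresponding operator and symbol. We may assume that $V_l\to V_\infty$ in $C^\infty(\R^d\setminus0)$. Then $c|x|^m\le V_\infty\le C|x|^m$. By Proposition \ref{PER} and \eqref{Aprime}, the period $2\pi(A_0^{E_l})'(s)$ of the flow of $p_l$ is at most a constant $T$ for $\frac12\le s\le2$.

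\smallskip\noindent\emph{Step 1: almost every limiting orbit avoids the origin.}
The number $1$ is a regular value of $V_\infty$. Otherwise Lemma \ref{LIN}, whose hypothesis passes to the limit, would give a non-degenerate local minimum at level $1$. It would persist for $V_l$, contrary to Proposition \ref{PER}. So $\Sigma_\infty=\{p_\infty=1,\ x\ne0\}$ is a smooth hypersurface.

Call a point of $\Sigma_\infty$ \emph{good} if its orbit stays in $\{x\ne0\}$ for $0\le t\le T$. The flux of Liouville measure through $\{|x|=\eta\}$ is $O(\eta^{d-1})$. So the points with $|x|>\eta$ that reach this sphere by time $T$ have measure $O(T\eta^{d-1})$. Since $d\ge2$, almost every point is good.

\smallskip\noindent\emph{Step 2: the normal form near a good point.}
Let $z_0$ be good. There are $\eta>0$ and a neighborhood $\Omega$ of $z_0$ such that, for large $l$, the closed $p_l$-orbits through $\Omega$ lie in $\{|x|>4\eta\}$. Multiply $V_l$ by a fixed cutoff which vanishes near $0$ and equals $1$ for $|x|\ge2\eta$. The resulting potentials satisfy \eqref{class} uniformly. Call the corresponding operators $\widetilde P_l$.

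The Hamilton field of $p_l$ is bounded away from zero near $z_0$, so the periods there are bounded below. This gives the lower bound in \eqref{symb}. The action $A_0^{E_l}$ is bounded near $s=1$. Now differentiate the identity
\[
\Phi_l^{\,2\pi(A_0^{E_l})'(p_l(z))}(z)=z
\]
repeatedly in $z$. The highest derivative of the period always multiplies the non-vanishing Hamilton field, and the derivatives of the flow up to time $T$ are uniformly bounded. Since $dp_l\neq0$ uniformly near $z_0$, the functions $A_0^{E_l}$ are bounded in $C^\infty$ near $s=1$.

Suppose that $A_0^{E_l},\dots,A_J^{E_l}$ are bounded in $C^\infty$ near $1$. Let $\zeta$ be a cutoff equal to $1$ near $1$, with small support, and set
\[
Q_l=(\zeta G_h^{E_l})(P_l),\qquad \widetilde Q_l=(\zeta G_h^{E_l})(\widetilde P_l).
\]
For each fixed $l$, the locality in (S4) shows that $e^{-2\pi i\widetilde Q_l/h}$ has, near $z_0$, the symbol given by Proposition \ref{NF}. This symbol is $1+2\pi ih^JA^{E_l}_{J+1}(p_l)+\cdots$. The bounds in (S4) are uniform for $\widetilde P_l$. So $A_{J+1}^{E_l}$ is bounded in $C^\infty$ near $1$, and (a) follows by induction. We also obtain
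\begin{equation}\label{tilde}
\|(e^{-2\pi i\widetilde Q_l/h}-1)B\|\le Ch^J
\end{equation}
uniformly in $l$, for $b$ supported sufficiently near $z_0$.

\smallskip\noindent\emph{Step 3: restoring the potential near the origin.}
The difference $P_l-\widetilde P_l$ is a uniformly bounded function supported in $\{|x|\le2\eta\}$. Let $b'\in C_c^\infty(\{|x|>2\eta\})$. Then $(P_l-\widetilde P_l)\Op(b')=O(h^\infty)$. By pseudolocality of the resolvent of $\widetilde P_l$, for each $k$ there is $k'$ with
\[
(P_l-\widetilde P_l)(\widetilde P_l-z)^{-1}\Op(b')=O(h^k|\operatorname{Im}z|^{-k'})
\]
for bounded $z$. The resolvent identity and the Helffer--Sj\"ostrand formula give $(Q_l-\widetilde Q_l)\Op(b')=O(h^\infty)$. No derivative of $V_l$ near the origin enters these bounds.

By Duhamel's formula and (S2), \eqref{tilde} now holds with $Q_l$ in place of $\widetilde Q_l$. In the same way,
\[
e^{-itP_l/h}B=e^{-it\widetilde P_l/h}B+O(h^\infty)
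\]
for short times, when $b$ is supported near any point of $\Sigma_\infty$ and $\eta$ is small. Consequently Lemma \ref{MASS} holds for $P_l$, uniformly in $l$, for such $b$ and small $L$.

\smallskip\noindent\emph{Step 4: the eigenspace sees a good point.}
Let $\Pi_l$ be the projection onto $\ker(P_l-1)$. Its rank is $r_l\ge c_1h^{1-d}$. Along a subsequence, its Wigner distribution divided by $r_l$ converges to a positive measure $\nu$. On $\{x\ne0\}$, this measure is carried by $\Sigma_\infty$. By Step 3,
\[
\int|b|^2d\nu\le C\int_{\Sigma_\infty}|b|^2d\mu
\]
for $b$ supported near any given point of $\Sigma_\infty$, where $\mu$ is Liouville measure. So $\nu$ is absolutely continuous there.

We claim that $\nu(\Sigma_\infty)>0$. Let $\psi$ be a unit vector in the range of $\Pi_l$. The virial identity \eqref{virial} and \eqref{VE} give $\langle V_l\psi,\psi\rangle\ge c>0$ for large $l$. By \eqref{VE}, a sufficiently small fixed ball contributes at most $c/4$ to this integral. Next let $\chi$ be a fixed cutoff, equal to $1$ near infinity and supported where $V_l\ge2$. Then
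\[
\int(V_l-1)\chi^2|\psi|^2\le\frac{h^2}2\int|\nabla\chi|^2|\psi|^2\to0 .
\]
So $\psi$ has mass bounded below in a fixed annulus. No mass escapes in $\xi$, since $\|h\nabla\psi\|^2\le2$. This proves the claim.

By Step 1, the support of $\nu$ contains a good point $z_0$. Take $b$ as in \eqref{tilde}, with $b(z_0)\ne0$. Then $\|\Pi_lB\|^2\ge r_l^{-1}\|\Pi_lB\|^2_{HS}\ge c$. Since
\[
\Pi_l\big(e^{-2\pi iQ_l/h}-1\big)B=\big(e^{-2\pi iG_h^{E_l}(1)/h}-1\big)\Pi_lB,
\]
the scalar factor on the right is $O(h^J)$. By \eqref{G}, this is (b).
\end{proof}

\subsection{Continuation in $\hbar$}

\begin{proof}[Proof of Theorem \ref{BS}]
Put
\[
y_j(\hbar)=\frac{A_0(\lambda_j(\hbar))}\hbar+A_1,\qquad h_j(\hbar)=\hbar\lambda_j(\hbar)^{-\gamma}.
\]
By \eqref{symb}, $y_j-A_1\asymp1/h_j$ whenever $\lambda_j\ge1$.

Each branch satisfies $\lambda_j<1$ for small $\hbar$. Otherwise it would decrease to a limit $\ge1$ as $\hbar\to0$. Then the continuous function $y_j$ would tend to infinity while staying within $O(\hbar)$ of $\Z$ by Proposition \ref{NF}, which is impossible. So there is a unique $\hbar_j$ with $\lambda_j(\hbar_j)=1$. For each $\epsilon>0$, only $N_\epsilon(1)$ indices have $\hbar_j\ge\epsilon$.

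Let $\jcal$ consist of the indices with $\hbar_j$ below a small constant. For $j\in\jcal$, apply \eqref{M} and Weyl's law at a generic $\hbar$ slightly larger than $\hbar_j$. This gives $M_j\ge c\hbar_j^{1-d}$. By Proposition \ref{NF}, $y_j(\hbar_j)$ is within $O(\hbar_j)$ of an integer $n_j\asymp1/\hbar_j$.

Now let $\hbar$ increase from $\hbar_j$. As long as $|y_j-n_j|\le\frac14$, we have $h_j\asymp1/n_j$, with constants independent of $j$. Hence $M_j\ge c_1h_j^{1-d}$ with a fixed $c_1$. Proposition \ref{UNIF}(b), with $J=1$, then gives $|y_j-n_j|\le C/n_j$. This is less than $\frac18$ if the constant defining $\jcal$ is small enough. By continuity,
\begin{equation}\label{frozen}
|y_j(\hbar)-n_j|\le\tfrac14,\qquad h_j(\hbar)\asymp\hbar_j\asymp1/n_j\qquad(\hbar\ge\hbar_j).
\end{equation}

For general $J$, \eqref{symb} gives $A^{(J)}(\lambda_j)/\hbar=y_j+O_J(h_j)$. When $n_j$ is large in terms of $J$, the nearest integer is therefore still $n_j$, and Proposition \ref{UNIF}(b) gives \eqref{bs}. For the remaining $j\in\jcal$, $h_j$ is bounded above and below, and \eqref{bs} follows by increasing $C_J$.
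\end{proof}

\section{Spectral sums for large $\hbar$: Proof of Theorem \ref{POLY}}

We continue to assume \eqref{M}, and we fix an integer $J>3m+d$.

\subsection{The prediction of the quantization condition}

\begin{prop}\label{SUMS}
There are $E_0$, $k$ and $C$ with the following property. For $E\ge E_0$ and smooth $f$ supported in $[\frac12,2]$, there is a polynomial $q$ of degree $<J$, with coefficients bounded by $C\|f\|_{C^k}$, such that
\[
\Big|h^d\sum_{j\in\jcal}f\big(\lambda_j(\hbar)/E\big)-q(h)\Big|\le C\|f\|_{C^k}h^J
\]
for all $\hbar>0$, where $h=\hbar E^{-\gamma}$.
\end{prop}

\begin{proof}
For $h$ bounded below, the sum is $O(\|f\|_\infty)$, and any $q$ with such coefficients will do. So let $h$ be small.

Let $I\subset(0,\infty)$ be a compact interval, and let $I^+\subset(0,\infty)$ be a compact interval containing $I$ in its interior. By \eqref{symb}, for $E$ large and $h$ small, $G_h^E$ is a diffeomorphism on $I^+$ with uniform bounds. Moreover $A_0^E(s)\asymp s^\gamma$ for $Es\ge1$. For $f$ supported in $I$, let $\varphi_h=f\circ(G_h^E)^{-1}$, extended by zero. It is supported in a compact interval $Y\subset(0,\infty)$ that depends only on $I$. We claim that
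\begin{equation}\label{compare}
\sum_{j\in\jcal}f\big(\lambda_j(\hbar)/E\big)=\sum_{j\in\jcal}\varphi_h(hn_j)+O\big(\|f\|_{C^1}h^{J-d}\big).
\end{equation}

To see this, put $s=\lambda_j(\hbar)/E$ and consider three cases.
\begin{itemize}
\item If $s\in I^+$, then $G_h^E(s)=hn_j+O(h^{J+1})$ by \eqref{bs}. There are $O(h^{-d})$ such indices.
\item If $s\notin I^+$ and $\lambda_j\ge1$, then $hn_j=A_0^E(s)+O(h)$ by \eqref{frozen}. As $A_0^E$ is increasing, both terms vanish.
\item If $\lambda_j<1$, then $\hbar<\hbar_j$, so $hn_j\le CE^{-\gamma}$. For large $E$ this lies below $Y$, and again both terms vanish.
\end{itemize}
This proves \eqref{compare}.

Take $I=[\frac12,2]$, with the corresponding $Y$. We show that, for $\varphi$ supported in $Y$,
\begin{equation}\label{lattice}
\sum_{j\in\jcal}\varphi(hn_j)=\sum_{i<J}h^{i-d}D_i'(\varphi)+O\big(\|\varphi\|_{C^{k'}}h^{J-d}\big),
\end{equation}
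where the $D_i'$ are distributions. Choose an interval $I_1$ so large that $A_0^E(I_1)$ contains a neighborhood of $Y$ for all large $E$. Use \eqref{compare} for $I_1$, at one \emph{fixed} large energy $E_1$, with $f=\varphi\circ G_h^{E_1}$. The finitely many branches outside $\jcal$ lie below $1$ for small $h$, so they do not meet the support. The left side of \eqref{compare} is then $\Tr(\varphi\circ G_h^{E_1})(P_h^{E_1})$. Taylor expansion in $h$ and (S1), for the single potential $V^{E_1}$, give \eqref{lattice}.

Finally, return to arbitrary $E\ge E_0$ and $I=[\frac12,2]$. Expand $\varphi_h$ in $h$, which is uniform in $E$ by \eqref{symb}, and insert \eqref{lattice} into \eqref{compare}.
\end{proof}

Fix an integer $\ell>\max(\gamma J,\,J/m\delta)$, with $\delta$ as in \eqref{growth}, and put
\[
F(s)=e^{-s}(1-e^{-s})^\ell=\sum_{a=1}^{\ell+1}c_ae^{-as},\qquad c_{\ell+1}=(-1)^\ell.
\]

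\begin{prop}\label{PRED}
There are polynomials $q_E$ of degree $<J$ such that, as $E\to\infty$,
\[
\epsilon^d\Tr F\big(\widehat H_{\epsilon\sqrt E}/E\big)=q_E(\epsilon)+O\big(E^{-(J-d)/m}\big),
\]
locally uniformly in $\epsilon\in(0,\infty)$.
\end{prop}

\begin{proof}
By \eqref{growth}, each of the finitely many branches outside $\jcal$ contributes $O(E^{-\delta\ell})$, which is within the error.

For the other branches, use a dyadic partition of unity to write
\[
F(\lambda/E)=\sum_{i\in\Z}f_i(\lambda/2^iE),\qquad \supp f_i\subset[\tfrac12,2],\qquad \|f_i\|_{C^k}\le C2^{-|i|\ell}.
\]
Since $\hbar=\epsilon\sqrt E\to\infty$, the spectrum eventually lies above $2E_0$. So only the terms with $2^iE\ge E_0$ contribute. Apply Proposition \ref{SUMS} to each of them, with $h=\epsilon E^{-1/m}2^{-i\gamma}$. As $\ell>\gamma J$, the polynomial parts are summable. The errors add up to at most
\[
C\sum_i2^{-|i|\ell}\big(E^{-1/m}2^{-i\gamma}\big)^{J-d}\le CE^{-(J-d)/m}.\qedhere
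\]
\end{proof}

\subsection{The Feynman--Kac formula}

Let $(\beta_r)_{0\le r\le1}$ be the standard Brownian bridge in $\R^d$, and put
\[
X=\int_0^1V(x+\epsilon\beta_r)\,dr,\qquad Z(t,\epsilon)=\int_{\R^d}\mathbb E\,e^{-tX}\,dx .
\]
The Feynman--Kac formula \cite{Si} reads
\begin{equation}\label{FK}
\Tr e^{-t\Hh}=(2\pi t\hbar^2)^{-d/2}Z(t,\hbar\sqrt t).
\end{equation}
The next lemma holds for every $V\in\scal^m$ with $\min V=0$.

\begin{lemma}\label{QUAD}
For integers $n>3m+d$, set $\Psi_n(\epsilon)=\frac12\int\mathbb E\,\partial_\epsilon^n(X^2)\,dx$. These functions are smooth on $\R$, with $\Psi_n'=\Psi_{n+1}$, and
\[
t^{-2}\partial_\epsilon^nZ(t,\epsilon)\to\Psi_n(\epsilon)\qquad(t\to0^+)
\]
locally uniformly in $\epsilon$. If $\Psi_{2k}(0)=0$ for some $2k>3m+d$, then $V$ is a polynomial.
\end{lemma}

\begin{proof}
The random variable $\Theta=1+\max_r|\beta_r|$ has moments of all orders. By \eqref{class} and Peetre's inequality, locally uniformly in $\epsilon$,
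\[
|\partial_\epsilon^iX|\le C\Theta^C\langle x\rangle^{m-i},\qquad 1+X\ge c\,\Theta^{-m}\langle x\rangle^m ,
\]
with $C$ depending on $i$. These bounds justify differentiation under the integrals defining $Z$ and $\Psi_n$.

Write $e^{-u}=1-u+\frac12u^2+g(u)$. For $u\ge0$ we have $|g^{(i)}(u)|\le u^{3-i}$ if $i\le3$, and $|g^{(i)}(u)|=e^{-u}$ if $i>3$. For $t\le1$ and $i>3$, we also have $(t\langle x\rangle^m)^{i-3}e^{-tX}\le C\Theta^C$. The chain rule therefore gives
\[
|\partial_\epsilon^n\,g(tX)|\le Ct^3\,\Theta^C\langle x\rangle^{3m-n},
\]
which is integrable. Also $\int\partial_\epsilon^nX\,dx=0$, since the derivatives of $V$ of order $n>m+d$ have integral zero. This proves the limit.

At $\epsilon=0$, expand $\partial_\epsilon^{2k}(X^2)$ by Leibniz's rule and integrate by parts in $x$. The boundary terms vanish because $2k>2m+d$. The result is
\[
\Psi_{2k}(0)=\frac{(-1)^k}2\int_0^1\!\!\int_0^1\mathbb E\,\big\|\big((\beta_r-\beta_{r'})\cdot\nabla\big)^kV\big\|_{L^2}^2\,dr\,dr' .
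\]
For $0<r<r'<1$, the vector $\beta_r-\beta_{r'}$ is a non-degenerate Gaussian. So $\Psi_{2k}(0)=0$ implies that $(y\cdot\nabla)^kV=0$ for every $y\in\R^d$. Then $V$ is a polynomial of degree $<k$.
\end{proof}

\subsection{Proof of Theorem \ref{POLY}}

By \eqref{FK},
\[
(2\pi)^{d/2}\epsilon^d\Tr F\big(\widehat H_{\epsilon\sqrt E}/E\big)=\sum_ac_a\,a^{-d/2}Z\big(a/E,\epsilon\sqrt a\big).
\]
Multiply by $E^2$, differentiate $J$ times in $\epsilon$, and let $E\to\infty$. Since $(J-d)/m>2$, Proposition \ref{PRED} shows that the left side tends to zero as a distribution on $(0,\infty)$. Lemma \ref{QUAD} then gives
\[
\sum_ac_a\,a^{2+(J-d)/2}\,\Psi_J(\epsilon\sqrt a)=0\qquad(\epsilon>0).
\]
Differentiate $2k-J$ more times and let $\epsilon\to0$:
\[
\Psi_{2k}(0)\sum_{a=1}^{\ell+1}c_a\,a^{k+2-d/2}=0 .
\]
For large $k$ the term $a=\ell+1$ dominates, so the sum is not zero. Hence $\Psi_{2k}(0)=0$, and $V$ is a polynomial.

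By \eqref{class}, $V$ has degree $m$ and its leading form is positive definite. So $m$ is an even integer. If $m<4$, then $\Hh$ is a harmonic oscillator, and Proposition \ref{PER} shows that its frequencies are commensurate.

Conversely, let the frequencies be $\omega a_1,\dots,\omega a_d$, where the $a_i$ are positive integers with greatest common divisor $1$. The eigenvalue $\hbar\omega(n+\frac12\sum a_i)$ has multiplicity equal to the number of non-negative integer solutions of $\sum a_ik_i=n$. By Schur's theorem this number is asymptotic to a positive multiple of $n^{d-1}$. The counting function there is $O((1+n)^d)$, so \eqref{M} holds. \qed

\section{Polynomial potentials: Proof of Theorem \ref{MAIN}}

Only the direct implication needs proof. Let $\Hh$ be maximally degenerate. By Theorem \ref{POLY}, $V$ is a polynomial of even degree $m$, with positive definite leading form $V_m$. We first show that $m=2$. Suppose that $m\ge4$.

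As $E\to\infty$, $V^E\to V_m$ in $C^\infty_{\rm loc}(\R^d)$. Let $p_m=\frac12|\xi|^2+V_m$, and define $\acal_m$ from $p_m$ as $\acal$ was defined from $H$. By homogeneity $\acal_m(s)=s^\gamma\acal_m(1)$. By dominated convergence, $E^{1-\gamma}\acal'(E)\to\gamma\acal_m(1)$.

The rescaled periods $E^{1-\gamma}\tau(E)$ are bounded below by \eqref{symb}. They are bounded above by Proposition \ref{PER}, with $K=1$. Passing to a subsequence, we find that the flow of $p_m$ on $\{p_m=1\}$ has a common period $\tau_\infty$ with
\[
0<\tau_\infty\le\gamma\acal_m(1).
\]

Let the unit vector $e$ minimize $V_m$ on the unit sphere, and write $V_m(e)=R^{-m}$. Then
\[
\{p_m\le1\}\subset\{|x|\le R\}\times\{|\xi|\le\sqrt2\}.
\]
The volume $\omega_d$ of the unit ball satisfies $d!\,\omega_d^2=\pi^d\,\Gamma(d+1)/\Gamma(\frac d2+1)^2\le(2\pi)^d$. Hence
\[
\tau_\infty\le2\sqrt2\,\pi R\gamma .
\]

Since $\nabla V_m(e)$ is parallel to $e$, the line $\R e$ carries an orbit $x(t)=Ru(t)e$ of energy $1$. Its action is $4\sqrt2R\int_0^1\sqrt{1-u^m}\,du$. The action scales as the energy to the power $\gamma$, so the minimal period is
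\[
\tau_e=4\sqrt2\,R\gamma\int_0^1\sqrt{1-u^m}\,du>\sqrt2\,\pi R\gamma .
\]
Thus $\tau_\infty$ is a multiple of $\tau_e$ and is less than $2\tau_e$. So $\tau_\infty=\tau_e$.

The vector $e$ is an eigenvector of $V_m''(e)$. Choose another eigenvector $e'\perp e$. Variations of the orbit in the direction $e'$ are tangent to the energy surface, so they are all $\tau_e$-periodic. After rescaling time they have the form $y(t)e'$, where
\begin{equation}\label{hill}
\dot u^2=1-u^m,\qquad \ddot y+\sigma u^{m-2}y=0
\end{equation}
for some real $\sigma$. Lemma \ref{HILL} below shows that this is impossible.

So $m=2$, and $\Hh$ is a harmonic oscillator. The multiplicity of its second distinct eigenvalue is the number of frequencies equal to the smallest one. This number is $d$ by hypothesis, so all the frequencies are equal. \qed

\section{Appendix on Hill's equation}

\begin{lemma}\label{HILL}
Let $m\ge4$ be even and let $\sigma\in\R$. Let $u$ be the oscillating solution of $\ddot u=-\frac m2u^{m-1}$ with $u(0)=0$, $\dot u(0)=1$, and let $T$ be its minimal period. Then the second equation in \eqref{hill} has a solution that is not $T$-periodic.
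\end{lemma}

\begin{proof}
Suppose that all solutions are $T$-periodic. The coefficient $u^{m-2}$ is even and has period $T/2$. The monodromy over $T/2$ lies in $SL_2(\R)$ and its square is the identity, so it equals $\pm I$. Let $y_0$ be a non-zero even solution and $y_1$ a non-zero odd one. Then $y_a(T/2-t)=\pm y_a(t)$. So each $y_a$ is also even or odd about the turning time $T/4$.

In the variable $u$ the equation is
\[
(1-u^m)y''-\tfrac m2u^{m-1}y'+\sigma u^{m-2}y=0 .
\]
In the variable $w=u^m$ it is hypergeometric, with exponents $0,\frac1m$ at $w=0$ and $0,\frac12$ at $w=1$. The two parity conditions say that
\[
y_a=w^{a/m}(1-w)^{b_a/2}g_a(w),\qquad b_a\in\{0,1\},
\]
with $g_a$ holomorphic at both $0$ and $1$. So $g_a$ is entire. Since infinity is a regular singular point, $g_a$ is a polynomial.

Thus $y_a$ grows like $u^{s_a}$, where $s_a=a+\frac m2b_a+m\deg g_a\ge0$. The indicial equation at infinity is $s^2+(\frac m2-1)s=\sigma$, and its left side is strictly increasing for $s\ge0$. Hence $s_0=s_1$. But $s_0\equiv0$ and $s_1\equiv1$ modulo $m/2$, and $m/2\ge2$. This is a contradiction.
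\end{proof}

\end{document}
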